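# Reducibility of Klein–Gordon equations with maximal order perturbations, without symmetry assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every small, time quasi-periodic, second order perturbation of the Klein–Gordon equation on the circle is reducible for most frequencies. No parity, reversibility or Hamiltonian structure is assumed. One smallness condition gives tame estimates in all Sobolev spaces. For Hamiltonian perturbations, all solutions are almost periodic and their Sobolev norms stay bounded for all time.

## 1. Introduction

Fix $m>0$, $\nu\ge1$ and a compact set $\Lambda\subset\mathbb R^\nu$. For $\omega\in\Lambda$ and $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$, consider
$$L\psi:=\psi_{tt}-\psi_{xx}+m\psi+\sum_{p+q\le2}\alpha_{pq}(\omega t,x)\,\partial_t^p\partial_x^q\psi=0.\tag{1}$$
The coefficients belong to $C^\infty(\mathbb T^{\nu+1})$. They are real for $p+q=2$ and may be complex otherwise. Put $\varepsilon_s=\max_{p,q}\|\alpha_{pq}\|_{H^s}$. We refer to three possible structures:

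- **(P)** parity: $\alpha_{pq}(\varphi,-x)=(-1)^q\alpha_{pq}(\varphi,x)$;
- **(R)** reversibility: $\overline{\alpha_{pq}(-\varphi,x)}=(-1)^p\alpha_{pq}(\varphi,x)$;
- **(H)** Hamiltonian structure: $L$ is formally self-adjoint in $L^2(dt\,dx)$.

Condition (H) covers $\psi_{tt}-((1+\alpha)\psi_x)_x+(m+V)\psi=0$ with real $\alpha,V$. After multiplication by the volume density, it also covers the Klein–Gordon equation of any nearly flat quasi-periodic Lorentzian metric with a small electromagnetic potential.

### Known results

The strongest result we know is due to Berti, Feola, Procesi and Terracina [1]. They treat real $\alpha_{02},\alpha_{01},\alpha_{00}$, with the other coefficients zero, and assume **both (P) and (R)**. Given $s_1\ge s_0>(\nu+7)/2$ and the condition $\varepsilon_\mu\le\delta_0(s_1)\gamma^{7/2}$, they conjugate (1) to a diagonal system with real frequencies, for $\omega$ outside a set of measure $O(\gamma)$. The conjugacy is tame on $H^s$ for $s_0\le s\le s_1$. They remark that (R) is needed only for the reality of the frequencies. They also suggest, without proof, that a Hamiltonian structure could give stability.

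Chatzikaleas and Smulevici [2] use null coordinates to give another treatment of the highest order terms under (P) and (R), allowing a term in $\psi_t$. They also construct these coordinates without symmetry, which normalizes the principal symbol. Earlier results include perturbations by potentials [3], and second order perturbations independent of $x$ up to finite rank terms [4].

### New results

Let $\mathcal H^s=H^s(\mathbb T,\mathbb C^2)$. Let $\mathcal X^s=H^{s+1}\times H^s$, with norm $\|\psi\|_{H^s}+\|\psi_x\|_{H^s}+\|\psi_t\|_{H^s}$. Fourier coordinates on $\mathcal H^s$ are indexed by *modes* $a=(\sigma,j)\in\{\pm\}\times\mathbb Z$. With $\operatorname{sgn}0=1$, put
$$\langle j\rangle=1+|j|,\qquad \Omega_j=\operatorname{sgn}(j)\sqrt{j^2+m},\qquad r_j=\Omega_j-j.$$

Call a family $F(\varphi)$, $\varphi\in\mathbb T^\nu$, of operators between these scales *tame* if it is uniformly bounded and strongly continuous for every $s\in\mathbb R$, and
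$$\|F(\varphi)h\|_s\le C_s\big(\|h\|_s+\gamma^{-5/2}\varepsilon_{s+\mu}\|h\|_0\big)\qquad\text{for all }s\ge0.\tag{2}$$
We also require (2) when $h$ depends on $\varphi$ and the Sobolev norms are taken on $\mathbb T^{\nu+1}$.

**Theorem 1 (reducibility without symmetry).** *There are $\mu,\delta,C>0$, depending only on $m,\nu,\Lambda$, with the following property. If $0<\gamma<1$ and*
$$\varepsilon_\mu\le\delta\gamma^{5/2},\tag{3}$$
*there is a closed set $G\subset\Lambda$ with $|\Lambda\setminus G|\le C\gamma$ such that, for each $\omega\in G$:*

*(i) There are isomorphisms $F(\varphi):\mathcal X^s\to\mathcal H^s$, with $F$ and $F^{-1}$ tame, and a time-independent operator $B$. A function $\psi$ solves (1) if and only if $z=F(\omega t)(\psi,\psi_t)$ solves $i\dot z=Bz$.*

*(ii) $B$ is block diagonal. Each block is a single mode or a pair $\{(+,j),(-,k)\}$ with $jk<0$ and $\frac13\le|j/k|\le3$. For $a=(\sigma,j)$,*
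$$B_{ab}=(\rho_\sigma j+\sigma r_j-i\kappa_\sigma-\omega\cdot\ell_a)\mathbf 1_{a=b}+O\big(\gamma^{-1}\varepsilon_\mu\langle j\rangle^{-1}\big),$$
*where $\rho_\pm=\pm1+O(\varepsilon_\mu)$ are real, $\kappa_\pm=O(\varepsilon_\mu)$, and $\ell_a\in\mathbb Z^\nu$.*

**Theorem 2 (perpetual stability).** *Assume (3) and let $\omega\in G$. Suppose that (H) holds, or that (P) and (R) both hold. Then in (i) one can take $B$ diagonal and real. Consequently, for every $s\in\mathbb R$, every solution in $\mathcal X^s$ is almost periodic, and*
$$\sup_{t\in\mathbb R}\|(\psi,\psi_t)(t)\|_s\le K_s\|(\psi,\psi_t)(0)\|_s$$
*with $K_s$ independent of the solution.*

These theorems improve on [1] in four ways.

1. Reducibility needs no symmetry, and all six coefficients are allowed.
2. Stability is proved for all small Hamiltonian perturbations.
3. The smallness condition and the set $G$ do not depend on $s$, and all $s\in\mathbb R$ are covered. This includes the energy space.
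4. For perturbations of size $\varepsilon$, the excluded measure is $O(\varepsilon^{2/5})$ instead of $O(\varepsilon^{2/7})$.

As in [1], the loss $\mu$ is not optimized. Section 8 shows that $2\times2$ blocks are unavoidable, and that neither (P) nor (R) alone gives stability.

### The new difficulty

Without symmetry, $\rho_++\rho_-$ need not vanish. The divisors $\omega\cdot\ell+\rho_+(\omega)j-\rho_-(\omega)k$ can then be small with $|\ell|\ll|j|$, and we have no transversality in $\omega$. For example, $\psi_{tt}+2\epsilon\psi_{tx}-\psi_{xx}+m\psi=0$ has the frequencies $\epsilon j+\sqrt{(1+\epsilon^2)j^2+m}$. For a suitable $\epsilon\sim1/(2j)$, the modes $j$ and $-j-1$ are exactly resonant, whatever $\omega$ is.

We impose no condition on such divisors. We show that the other non-resonance conditions force each mode to have at most one resonant partner. We keep these pairs, which vary with $\omega$, in the normal form.

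Several ingredients are borrowed. Null coordinates come from [2], and the threshold $\gamma^{3/2}$ from [1]. Removing a resonance by a rotation goes back to [5, 6]. The use of higher derivatives of determinants follows [7]. Stability under (H) is Krein's signature argument.

## 2. Conventions

Constants $c,C$ depend only on $m,\nu,\Lambda$, and $C_s$ also on $s$. The exponent $\mu$ is increased finitely many times, and $\delta$ is chosen small at the end. Replacing $\gamma$ by a fixed small multiple, we may assume that $\gamma$ is small. Set
$$\eta=\gamma^{3/2},\qquad\tau_0=\nu+1,\qquad\tau=16\nu+36,\qquad N_n=2^n.$$
Fix an open ball $\mathcal B$ containing the unit neighbourhood of $\Lambda$. Fix $\chi\in C^\infty(\mathbb C)$ with $\chi(z)=1$ for $|z|\le1$ and $\chi(z)=0$ for $|z|\ge2$.

For functions of $\omega$ on an open set $U$ we use the submultiplicative norms
$$|f|_{U,\lambda}=\sum_{|\beta|\le4}\frac{\lambda^{|\beta|}}{\beta!}\sup_U|\partial_\omega^\beta f|.$$
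If $U$ is the open $\varrho$-neighbourhood of $\Lambda'\subset\Lambda$, a *cutoff for* $(\Lambda',U)$ is a function $\zeta\in C_c^\infty(U,[0,1])$ equal to $1$ on $\Lambda'$, with $|\partial^\beta\zeta|\le C\varrho^{-|\beta|}$ for $|\beta|\le4$. It exists by mollification.

For a function $f(\omega;\varphi,x)$, write $f=\mathcal O(\lambda)$ if
$$\gamma^{|\beta|}\|\partial^\beta_\omega f\|_{C^s}\le C_s\lambda\,\varepsilon_{s+\mu}\qquad(\omega\in\mathcal B,\ |\beta|\le4,\ s\ge0).$$
We use the standard tame estimates for products, compositions and inverses [8, Appendix A]. By (3), the class $\mathcal O(\lambda)$ is preserved by multiplication or division by $1+\mathcal O(\gamma^{-1})$. It is also preserved by composition with diffeomorphisms $\mathrm{id}+\mathcal O(\gamma^{-1})$, whose inverses have the same form.

## 3. Reduction to a first order system

### Straightening a vector field

The first lemma is classical in substance [9, 10]. We prove it because we need four derivatives in $\omega$. Write $|(\ell,j)|=|\ell|+|j|$.

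**Lemma 1.** *Let $\sigma=\pm1$, and let $f=\mathcal O(1)$ be real and independent of $\omega$. There are real functions $\rho(\omega)=\sigma+\mathcal O(1)$ and $h=\mathcal O(\gamma^{-1})$ such that*
$$\rho+(\omega\cdot\partial_\varphi+\rho\,\partial_y)h=\sigma+f(\varphi,y+h)\tag{4}$$
*for every $\omega\in\Lambda$ satisfying*
$$|\omega\cdot\ell+\rho(\omega)j|\ge\gamma|(\ell,j)|^{-\tau_0}\qquad\text{for all }(\ell,j)\ne0.\tag{5}$$
*Condition (5) fails on a set of measure at most $C\gamma$.*

*Proof.* Write $N=N_n$, and let $f_n$ be the Fourier truncation of $f$ at order $N$. We construct $\rho_n$ and $h_n$ for $\omega$ in open sets $U_n\supset\Lambda_n$. They are real on real arguments, and $h_n$ is holomorphic in the strip $|\operatorname{Im}(\varphi,y)|<1/N$. Let $|\cdot|_n$ be the norm $|\cdot|_{U_n,\gamma}$ with suprema taken also over this strip. Put
$$D_n=\omega\cdot\partial_\varphi+\rho_n\partial_y,\qquad E_n=\rho_n+D_nh_n-\sigma-f_n(\varphi,y+h_n),\qquad e_n=|E_n|_n.$$
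Start with $\Lambda_0=\Lambda$, $U_0=\mathcal B$, $h_0=0$, $\rho_0=\sigma$. The inductive hypothesis is
$$|h_n|_n+|\nabla h_n|_n+\gamma^{-1}|\rho_n-\sigma|_n\le\tfrac14.\tag{6}$$
It places $(\varphi,y+h_n)$ in the strip of width $2/N$. There, $f_n$ and its first six derivatives are bounded by $C\varepsilon_\mu$. Likewise $f_{n+1}-f_n$ and its first four derivatives are bounded by $C_sN^{-s}\varepsilon_{s+\mu}$.

Let $\Lambda_{n+1}$ consist of the $\omega\in\Lambda_n$ with $|\omega\cdot\ell+\rho_nj|\ge\frac\gamma2|(\ell,j)|^{-\tau_0}$ for $0<|(\ell,j)|\le N^2$. Let $U_{n+1}$ be its $c\gamma N^{-2\tau_0-2}$-neighbourhood. On $U_{n+1}$ these divisors are at least $\frac\gamma4N^{-2\tau_0}$.

Let $M=1+\partial_yh_n$, and let $\Pi$ be the truncation at order $N^2$. Solve
$$\theta+D_ng=-\Pi(E_n/M)$$
for a constant $\theta$ and a trigonometric polynomial $g$ of mean zero. Set $\rho_{n+1}=\rho_n+\theta$ and $h_{n+1}=h_n+Mg$. Since $\partial_yE_n=D_nM-M\,\partial_xf_n(\varphi,y+h_n)$,
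$$E_{n+1}=M(1-\Pi)(E_n/M)+g\,\partial_yE_n+\theta\,\partial_y(Mg)-\mathcal Q-(f_{n+1}-f_n)(\varphi,y+h_{n+1}).$$
Here $\mathcal Q$ is the quadratic Taylor remainder of $f_n$ for the increment $Mg$.

Cauchy estimates give an exponent $b_0=b_0(\nu)$ such that the increments of the quantities in (6) are at most $C\gamma^{-1}N^{b_0}e_n$. As long as (6) persists, they also give
$$e_{n+1}\le CN^{b_0}\big(e^{-cN}+\gamma^{-1}e_n\big)e_n+C_sN^{-s}\varepsilon_{s+\mu}.$$
While $\gamma^{-1}N^{b_0+1}e_n\le1$, the numbers $x_n=N_n^se_n$ therefore satisfy $x_{n+1}\le C2^{s-n}x_n+C_s\varepsilon_{s+\mu}$. Hence
$$e_n\le C_sN_n^{-s}\varepsilon_{s+\mu}\qquad\text{for every }s\ge0.$$
The choice $s=b_0+1$ and (3) close the induction.

Let $\zeta_n$ be cutoffs for $(\Lambda_n,U_n)$, and define
$$h=\sum_n\zeta_{n+1}(h_{n+1}-h_n),\qquad\rho=\sigma+\sum_n\zeta_{n+1}(\rho_{n+1}-\rho_n).$$
The cutoffs cost a fixed power of $N_n$, so the stated bounds follow. On $\Lambda_n$ we have $|\rho-\rho_n|\le C\delta\gamma N_n^{-2\tau_0-2}$. By induction, (5) implies $\omega\in\Lambda_n$ for all $n$. Then $E_n\to0$ gives (4).

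If (5) fails at $(\ell,j)$, then $\ell\neq0$ and $|j|\le C|\ell|$. The derivative of $\omega\cdot\ell+\rho j$ in the direction $\ell/|\ell|$ is then at least $|\ell|/2$. The excluded measure is at most $C\gamma\sum_{\ell\ne0}|\ell|^{-\tau_0}\le C\gamma$. ∎

### Null coordinates

Factoring the principal symbol gives
$$(1+\alpha_{20})^{-1}L=X_+X_-+e_+X_-+e_-X_++m+e_0,\qquad X_\pm=\partial_t+c_\pm\partial_x,$$
with real $c_\pm=\pm1+\mathcal O(1)$ and with $e_\pm,e_0=\mathcal O(1)$. On functions of $(\varphi,x)$, read $\partial_t$ as $\omega\cdot\partial_\varphi$.

Apply Lemma 1 to $c_\pm$ to get $\rho_\pm$ and $h_\pm$. Let $G_0\subset\Lambda$ be the closed set where (5) holds for both signs. Invert $x=y+h_\pm$ as $y=x+\check h_\pm(\varphi,x)$, and subtract from $\check h_\pm$ its mean. By (4), for $\omega\in G_0$,
$$X_\pm(x+\check h_\pm)=\rho_\pm.\tag{7}$$
Following [2], define
$$t'=t+T(\omega t,x),\quad x'=x+Y(\omega t,x),\qquad T=\frac{\check h_--\check h_+}{\rho_+-\rho_-},\quad Y=\check h_++\rho_+T.$$
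This is a diffeomorphism of $\mathbb R\times\mathbb T$. It acts on quasi-periodic functions through the torus diffeomorphism $(\varphi,x)\mapsto(\varphi+\omega T,x+Y)$, so it preserves the frequency $\omega$.

We have $x'-\rho_\pm t'=x-\rho_\pm t+\check h_\pm$, which $X_\pm$ annihilates. Hence
$$X_\pm=w_\pm D_\pm,\qquad D_\pm=\partial_{t'}+\rho_\pm\partial_{x'},\qquad w_\pm=1+X_\pm T.$$
After division by $w_+w_-$, equation (1) becomes
$$D_+D_-\psi+b_+D_-\psi+b_-D_+\psi+(m+V)\psi=0,\tag{8}$$
where $V=\mathcal O(\gamma^{-1})$, $b_+=D_+\log w_-+e_+/w_+$ and $b_-=e_-/w_-$.

Let $\kappa_\pm$ be the mean, in the new variables, of $e_\pm/w_\pm=\mathcal O(1)$. For $(\ell,j)\ne0$, consider the Fourier multiplier
$$\frac{1-\chi(2\gamma^{-1}|(\ell,j)|^{\tau_0}\lambda)}{i\lambda},\qquad\lambda=\omega\cdot\ell+\rho_\pm j.$$
It maps $\mathcal O(1)$ to $\mathcal O(\gamma^{-1})$, and for $\omega\in G_0$ it inverts $D_\pm$ on functions of mean zero. Thus, on $G_0$,
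$$b_\pm=\kappa_\pm+D_\pm g_\pm,\qquad\kappa_\pm=\mathcal O(1),\quad g_\pm=\mathcal O(\gamma^{-1}).\tag{9}$$
For $\omega\in\mathcal B\setminus G_0$ we take (9) as the definition of $b_\pm$.

The change of coordinates moves the Cauchy surfaces, so we must compare Cauchy data. Replace $\omega t$ by $\varphi+\omega t$ above. Let $\mathcal T(\varphi)$ send the data $(\psi,\psi_t)$ of a smooth solution on $\{t=0\}$ to its data $(\psi,\psi_{t'})$ on $\{t'=0\}$. By time translation, $\mathcal T(\omega t_0)$ sends data of (1) on $\{t=t_0\}$ to data of (8) on $\{t'=t_0\}$.

**Lemma 2.** *For $\omega\in G_0$, the families $\mathcal T$ and $\mathcal T^{-1}$ are tame.*

*Proof.* The vector $\Psi=(D_-\psi,D_+\psi,\psi)$ solves
$$\Psi_{t'}+\Gamma\Psi_{x'}=A(\varphi+\omega t',x')\Psi,\qquad\Gamma=\operatorname{diag}(\rho_+,\rho_-,\rho_+),$$
where $A$ is a constant matrix plus $\mathcal O(\gamma^{-1})$. The surface $\{t=0\}$ is a graph $t'=\tilde T(\varphi,x')$ with $\tilde T=\mathcal O(\gamma^{-1})$. For $0\le\lambda\le1$, the trace $\Psi^\lambda(x')=\Psi(\lambda\tilde T,x')$ solves
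$$\partial_\lambda\Psi^\lambda=\tilde T\,(1-\lambda\tilde T_{x'}\Gamma)^{-1}\big(A(\varphi+\lambda\omega\tilde T,x')-\Gamma\partial_{x'}\big)\Psi^\lambda.$$
The principal part is real and diagonal, and all coefficients are $\mathcal O(\gamma^{-1})$. The standard energy estimate, on $\mathbb T$ or on $\mathbb T^{\nu+1}$, gives boundedness for all real $s$. For $s\ge0$ it gives
$$\big|\partial_\lambda\|\Psi^\lambda\|_s\big|\le C_s\big(\|\Psi^\lambda\|_s+\gamma^{-1}\varepsilon_{s+\mu}\|\Psi^\lambda\|_0\big).$$
So the flow is tame in both directions. Strong continuity follows by density of smooth data.

The vector $\Psi^0$ is a constant invertible linear combination of $(\psi,\psi_{t'},\psi_{x'})|_{t'=0}$. The vector $\Psi^1$ is obtained from $(\psi,\psi_t,\psi_x)|_{t=0}$ by the relations $D_\pm=w_\pm^{-1}X_\pm$ and the diffeomorphism $x\mapsto x+Y(\varphi,x)$. These operations and their inverses are tame. ∎

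### The first order system

Drop the primes. Regard $j,r,\Omega$ as Fourier multipliers in $x$, and put $\rho_*=\rho_+-\rho_--2$. Define
$$u_\pm=(D_\mp\mp ir)\psi,\qquad v_\pm=e^{g_\pm}u_\pm.\tag{10}$$
Then $u_--u_+=i(2\Omega+\rho_*j)\psi$. So $\mathcal U:(\psi,\psi_t)\mapsto u$ is an isomorphism $\mathcal X^s\to\mathcal H^s$.

From $2jr+r^2=m$ we get $(D_\pm\pm ir)u_\pm=(D_+D_-+m+\rho_*jr)\psi$. Equations (8) and (9) now give
$$(D_\pm\pm ir+\kappa_\pm)v_\pm=-b_\mp e^{g_\pm-g_\mp}v_\mp\pm i(r-e^{g_\pm}re^{-g_\pm})v_\pm+e^{g_\pm}R\psi,\tag{11}$$
where
$$R=\rho_*jr-V-i(b_+-b_-)r,\qquad\psi=-i(2\Omega+\rho_*j)^{-1}(e^{-g_-}v_--e^{-g_+}v_+).$$
We write (11) as
$$i\dot v=(\mathbf D+P_0(\omega t))v,\qquad\mathbf D=\operatorname{diag}(\rho_\sigma j+\sigma r_j-i\kappa_\sigma).\tag{12}$$

## 4. The structure of the resonances

### Entries and norms

An *entry* is a triple $\xi=(a,b,\ell)$ with $a=(\sigma,j)$, $b=(\sigma',k)$ and $\ell\in\mathbb Z^\nu$. For an operator family $A(\varphi)$, let $A_\xi$ be the $\ell$-th Fourier coefficient of $A_{ab}(\varphi)$. Define
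$$(a,b,\ell)(b,c,\ell')=(a,c,\ell+\ell'),\qquad\bar\xi=(b,a,-\ell),$$
$$|\xi|=|\ell|+|j-k|,\qquad[\xi]=\min(\langle j\rangle,\langle k\rangle).$$
Then $(AA')_\xi=\sum_{\xi'\xi''=\xi}A_{\xi'}A'_{\xi''}$. An entry is:

- *parallel* if $\sigma=\sigma'$, and *crossing* otherwise;
- *trivial* if it equals $(a,a,0)$;
- *critical* if it is crossing, $j\ne k$, $|\ell|\le|j-k|$ and $2|j+k|\le|j-k|$;
- *regular* if it is neither trivial nor critical.

A critical entry has $jk<0$, $\frac13\le|j/k|\le3$, and
$$\max(|j|,|k|)\le|\xi|\le8\min(|j|,|k|).\tag{13}$$
In particular, two critical entries sharing a mode satisfy $|\xi'|\le8|\xi|$.

For families defined for $\omega\in U$, set
$$\|A\|_{s,N}=\sup_\xi\ \max(N,|\xi|)^s\,\varpi_\xi\,|A_\xi|_{U,\eta},$$
where $\varpi_\xi=[\xi]$ for parallel entries and $\varpi_\xi=1$ for crossing entries. Let $\|A\|^\circ_{s,N}$ be the same norm without $\varpi_\xi$.

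The right side of (11) is a finite sum of products of multiplication operators and bounded Fourier multipliers. Each product has a factor $\mathcal O(\gamma^{-1})$. Except for the first term, which is crossing, each also contains a multiplier of order $-1$. The inequality $\langle j\rangle\le\langle k\rangle\langle j-k\rangle$ therefore gives, on $\mathcal B$,
$$\|P_0\|_{s,1}\le C_s\gamma^{-1}\varepsilon_{s+\mu}.\tag{14}$$

### Normal forms and divisors

Call $Z$ a *normal form* on $U$ if it is supported on trivial and critical entries and $\|Z\|_{\tau,1}\le\sqrt\delta\,\eta$. For such $Z$, put
$$d_a=\mathbf D_{aa}+Z_{(a,a,0)},\qquad\Delta_\xi=\omega\cdot\ell+d_a-d_b,\qquad\mathcal L_ZS=-i\omega\cdot\partial_\varphi S+[\mathbf D+Z,S].$$
Note that $\Delta_{\xi\xi'}=\Delta_\xi+\Delta_{\xi'}$.

View $\mathcal L_Z$ as a matrix indexed by entries. Its diagonal elements are the $\Delta_\xi$. Each off-diagonal element is either identically zero or equal to $\pm Z_\lambda$ for a fixed critical entry $\lambda$. For a finite set $\mathcal E$ of entries, let $M_{\mathcal E}$ be the corresponding principal submatrix.

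Let $J_\xi=|j-k|$ for parallel $\xi$, and $J_\xi=1+|j|+|k|$ for crossing $\xi$. Since $\rho_\pm$ are real,
$$\Delta_\xi=\omega\cdot\ell+\sigma\Omega_j-\sigma'\Omega_k+f_\xi,\qquad|f_\xi|_{U,\eta}\le C\sqrt\delta\,\eta J_\xi,\qquad|\operatorname{Im}f_\xi|\le C\sqrt\delta\,\eta.\tag{15}$$

**Lemma 3.** *There are $c_0>0$ and $C_0\ge5$ with the following properties.*

*(a) If $\xi$ is regular and $|\Delta_\xi(\omega)|\le c_0$ for some $\omega$, then $\ell\ne0$ and $J_\xi\le C|\ell|$.*

*(b) If $N\ge1$, $\xi$ is crossing, $|\xi|\le2N$ and $|k|\ge C_0N$, then $|\Delta_\xi|\ge|k|$.*

*Proof.* We have $|\Omega_j\pm\Omega_k|\ge c|j\pm k|$ and $\Omega_0>0$. So, for a suitable $c_0$, the bound $|\sigma\Omega_j-\sigma'\Omega_k|\ge4c_0J_\xi$ holds for parallel entries. It also holds for crossing entries with $j=k=0$ or $2|j+k|>|j-k|$.

In these cases (15) gives $|\omega\cdot\ell|\ge2c_0J_\xi$ when $J_\xi\ge1$. When $J_\xi=0$, nontriviality gives $\ell\neq0$. In the remaining case, $\xi$ is noncritical only if $|\ell|>|j-k|=|j|+|k|\ge1$. This proves (a).

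For (b), note that $\Delta_\xi=\pm(\rho_+-\rho_-)k+O(N)$. ∎

### Non-resonance conditions

A *test* is a set $\mathcal E$ together with a *size* $\|\mathcal E\|\ge1$, of one of two types.

- Type I: $\mathcal E=\{\xi\}$ with $\xi$ parallel and nontrivial, and $\|\mathcal E\|=|\xi|$.
- Type II: $\mathcal E$ consists of one to four regular entries, and $\|\mathcal E\|=1+\max_{\mathcal E}(|\ell|+|j|+|k|)$.

Let $\mathfrak s$ denote the smallest singular value. We say that $(\omega,Z)$ *passes the test at level* $q\in\{1,2,3\}$ if
$$\max_{\xi\in\mathcal E}|\Delta_\xi|\ge q\eta\qquad\text{or}\qquad\mathfrak s(M_{\mathcal E})\ge q\eta\|\mathcal E\|^{-\tau}.\tag{16}$$
For a singleton, this means $|\Delta_\xi|\ge q\eta\|\mathcal E\|^{-\tau}$.

A change of $M_{\mathcal E}$ of norm at most $\eta\|\mathcal E\|^{-\tau}$ lowers the level by at most one. By (15), $\|\partial_\omega M_{\mathcal E}\|\le C\|\mathcal E\|$.

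### Links

Put $c_1=72^{-\tau}/20$ and $\vartheta_\xi=c_1\eta|\xi|^{-\tau}$. Given $\omega$, $Z$ and $1\le N\le\infty$, a *link* is a critical entry with
$$|\xi|\le2N,\qquad|\Delta_\xi|\le3\vartheta_\xi.$$
If $\xi$ is a link, so is $\bar\xi$. The next lemma is the key point of the proof.

**Lemma 4.** *Let $C_1=2C_0+18$. Suppose that $(\omega,Z)$ passes at level 1 all tests of size at most $C_1N$. Suppose also that $Z(\omega)$ is supported on trivial entries and links.*

*(a) Each mode is the left mode of at most one link.*

*Consequently, the sets $\{\lambda\xi\lambda':\lambda,\lambda'\text{ trivial or links}\}$ partition the entries into* classes *of at most four elements, and $\mathcal L_Z$ is block diagonal for this partition. Call a class* outer *if it contains no trivial entry. The other classes consist of trivial entries and links.*

*(b) If an outer class $\mathcal E$ meets $\{|\xi|\le2N\}$, then $M_{\mathcal E}$ is invertible. For finite $N$, $\|M_{\mathcal E}^{-1}\|\le C\eta^{-1}N^\tau$.*

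*Proof.* (a) Suppose that $\xi\neq\xi'$ are links with the same left mode, and $|\xi|\le|\xi'|$. Then $\bar\xi\xi'$ is parallel and nontrivial, and $|\bar\xi\xi'|\le\min(9|\xi|,4N)$. Its type I test gives
$$\eta(9|\xi|)^{-\tau}\le|\Delta_{\xi'}-\Delta_\xi|\le6c_1\eta|\xi|^{-\tau},$$
which contradicts the choice of $c_1$.

(b) We distinguish three cases.

*Case 1: $\mathcal E=\{\xi\}$.* If $\xi$ is critical, it is not a link, so $|\Delta_\xi|>3\vartheta_\xi$. If it is parallel, use its type I test. If it is regular and crossing, use Lemma 3(b) when $|k|\ge C_0N$, and its type II test otherwise.

In the other two cases a link is involved. By (13), all members of $\mathcal E$ then satisfy
$$|j|,|k|\le4N,\qquad|\xi|\le6N.\tag{17}$$

*Case 2: $\#\mathcal E>1$ and $\mathcal E$ contains a critical entry $\xi$.* Each link $\lambda$ involved shares a mode with $\xi$, so $|\xi|/8\le|\lambda|\le8|\xi|$. Multiplying $\xi$ by one such link gives a parallel entry $\xi'\in\mathcal E$. It is nontrivial because $\mathcal E$ is outer. Its type I test gives $|\Delta_{\xi'}|\ge\eta(9|\xi|)^{-\tau}$.

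Every other diagonal element of $M_{\mathcal E}$ differs from $\Delta_{\xi'}$ by the divisors of at most two links. Each row and column has at most two nonzero off-diagonal elements. Hence
$$\|M_{\mathcal E}-\Delta_{\xi'}I\|\le(6c_1+2\sqrt\delta)\,\eta\,(|\xi|/8)^{-\tau}\le\tfrac12|\Delta_{\xi'}|,$$
and a Neumann series gives the bound.

*Case 3: $\#\mathcal E>1$ and all members are regular.* By (17), the type II test for $\mathcal E$ is passed. The second alternative in (16) is the desired bound. In the first, $|\Delta_\xi|\ge\eta$ for some $\xi\in\mathcal E$, while $\|M_{\mathcal E}-\Delta_\xi I\|\le(6c_1+2\sqrt\delta)\eta\le\eta/2$. ∎

## 5. The iteration

Write $K_Z=-i\omega\cdot\partial_\varphi+\mathbf D+Z$ and $b_1=10\tau+\nu+12$.

**Lemma 5 (one step).** *Let $N<\infty$. Suppose that the hypotheses of Lemma 4 hold at every point of an open set $U$, and that $\theta:=\eta^{-1}N^{b_1}\|P\|_{0,1}\le1$. Then there are $S,Z',P'$ on $U$ with*
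$$e^S(K_Z+P)e^{-S}=K_Z+Z'+P'.$$
*At each $\omega$, $Z'$ is supported on trivial entries and on links with $|\Delta_\xi|\le2\vartheta_\xi$. For all $s\ge0$,*
$$\|Z'\|_{0,1}\le CN^{5\tau+5}\|P\|_{0,1},\qquad\|e^{\pm S}-I\|^\circ_{s,1}\le C_sN^s\theta,\tag{18}$$
$$\|P'\|_{s,2N}\le(1+C_s\theta)\|P\|_{s,N}.\tag{19}$$

*Proof.* Split $P=P^\le+P^>$, where $P^\le$ contains the entries with $|\xi|\le2N$. Define $S$ at each $\omega$ by three rules:

- On an outer class, $S=M_{\mathcal E}^{-1}P^\le$. This is taken to be zero if the class misses $\{|\xi|\le2N\}$.
- On a link, $S_\xi=\big(1-\chi(\Delta_\xi/\vartheta_\xi)\big)P_\xi/\Delta_\xi$.
- On a trivial entry, $S_\xi=0$.

Set $Z'=P^\le-\mathcal L_ZS$. It vanishes on outer classes. For a link $\xi=(a,b,\ell)$,
$$Z'_\xi=\chi(\Delta_\xi/\vartheta_\xi)P_\xi,\qquad Z'_{(a,a,0)}=P_{(a,a,0)}-Z_\xi S_{\bar\xi}+S_\xi Z_{\bar\xi}.\tag{20}$$
For an unlinked mode, $Z'_{(a,a,0)}=P_{(a,a,0)}$.

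*Regularity in $\omega$.* The classes vary with $\omega$, so we must check that $S$ is $C^4$. Fix $\omega_*\in U$. There are finitely many critical entries with $|\xi|\le2N$, and being a link is a closed condition. So, for $\omega$ near $\omega_*$, every link at $\omega$ is a link at $\omega_*$.

We claim that $S(\omega)$ is unchanged if we compute it with the classes of $\omega_*$. An outer class at $\omega_*$ is a union of outer classes at $\omega$, and its matrix splits accordingly. A link $\xi$ at $\omega_*$ that is not a link at $\omega$ becomes a singleton outer class. There $\chi(\Delta_\xi/\vartheta_\xi)=0$, so both rules give $P_\xi/\Delta_\xi$. This proves the claim. Thus each $S_\xi$ is $C^4$, and its derivatives can be computed with the classes frozen.

*Estimate of $S$.* By (17), $S_\xi=0$ for $|\xi|>6N$. Set aside the crossing singletons with $|k|\ge C_0N$. For the other outer classes that meet $\{|\xi|\le2N\}$, (15) gives $\eta^{|\beta|}\|\partial^\beta_\omega M_{\mathcal E}\|\le C\eta N$ for $1\le|\beta|\le4$. By Lemma 4,
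$$\eta^{|\beta|}\|\partial_\omega^\beta M_{\mathcal E}^{-1}\|\le C\eta^{-1}N^{5\tau+4}\qquad(|\beta|\le4).$$
The multiplier used on links obeys the same bound, because $(1-\chi(z))/z$ has bounded derivatives.

If $|k|<C_0N$, the weight $[\xi]$ costs at most $CN$. If $|k|\ge C_0N$, the class is a singleton. The factor $[\xi]^{-1}$ is then supplied by $P_\xi$ in the parallel case. In the crossing case it is supplied by $|1/\Delta_\xi|_{U,\eta}\le C/|k|$, which follows from (15) and Lemma 3(b). So for all entries,
$$[\xi]\,|S_\xi|_{U,\eta}\le C\eta^{-1}N^{5\tau+5}\|P\|_{0,1}.\tag{21}$$
Together with (20), this gives the bound on $Z'$.

*The new remainder.* The sum $(SA)_\xi=\sum S_{\xi'}A_{\xi''}$ has at most $CN^{\nu+1}$ nonzero terms. In each of them,
$$\max(N,|\xi|)\le7\max(N,|\xi''|),\qquad[\xi]\le\langle j\rangle\le CN[\xi'].$$
The same reasoning applies to $AS$. By (21),
$$\|SA\|_{s,N}+\|AS\|_{s,N}\le C_s\theta N^{-5\tau-5}\|A\|^\circ_{s,N}.\tag{22}$$
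Since $\|I\|^\circ_{s,N}=N^s$, the second bound in (18) follows.

From $[S,K_Z]=Z'-P^\le$, the Lie series gives
$$P'=P^>+\sum_{p\ge1}\frac{\operatorname{ad}_S^pP}{p!}-\sum_{p\ge2}\frac{\operatorname{ad}_S^{p-1}(P^\le-Z')}{p!}.$$
By the definition of the norm, $\|P^>\|_{s,2N}\le\|P\|_{s,N}$. Also $\|Z'\|_{s,N}\le C_sN^{5\tau+5}\|P\|_{s,N}$, and $\|\cdot\|_{s,2N}\le2^s\|\cdot\|_{s,N}$. So (22) bounds both series by $C_s\theta\|P\|_{s,N}$. This proves (19). ∎

The leading constant in (19) is exactly $1$. This is why one smallness condition serves for all $s$.

### Convergence

Start with $Z_0=0$, $\Lambda_0=\Lambda$, $U_0=\mathcal B$ and $P_0$ from (12). These sets are unrelated to those in Lemma 1. Given a normal form $Z_n$ and a remainder $P_n$ on $U_n$, define
$$\Lambda_{n+1}=\{\omega\in\Lambda_n:(\omega,Z_n)\text{ passes at level 2 all tests of size}\le C_1N_n\}.$$
Let $U_{n+1}\subset U_n$ be its $c\eta N_n^{-\tau-1}$-neighbourhood. On $U_{n+1}$ these tests are passed at level 1. Apply Lemma 5 there with $N=N_n$, and set $Z_{n+1}=Z_n+Z_n'$ and $P_{n+1}=P_n'$.

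We check the remaining hypotheses by induction. Suppose that the steps $p<n$ have been made with $\theta_p\le2^{-p}$. By (19),
$$N_n^s\|P_n\|_{0,1}\le\|P_n\|_{s,N_n}\le C_s\|P_0\|_{s,1}\qquad\text{for all }s\ge0.\tag{23}$$
Take $s=b_1+1$ and use (14) and (3). This gives $\theta_n\le C\delta2^{-n}\le2^{-n}$. With (18), it also gives
$$\|Z_p'\|_{0,1}\le C\gamma^{-1}\varepsilon_\mu N_p^{-5\tau-5}\le C\delta\eta N_p^{-5\tau-5}.\tag{24}$$
Hence $Z_n$ is a normal form.

It remains to check the support condition. Suppose that $(Z_n)_\xi(\omega)\ne0$ for a nontrivial $\xi$. Then at some step $p<n$ we had $|\xi|\le2N_p$ and $|\Delta_\xi|\le2\vartheta_\xi$. By (24), $\Delta_\xi$ has since moved by at most $C\delta\eta N_p^{-\tau}\le\vartheta_\xi$. So $\xi$ is still a link, and the induction continues.

Let $\zeta_n$ be cutoffs for $(\Lambda_n,U_n)$, and define on all of $\mathcal B$
$$Z=\sum_{n\ge0}\zeta_{n+1}Z_n'.$$
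Since $|\zeta_{n+1}|_{\mathcal B,\eta}\le CN_n^{4\tau+4}$, estimate (24) gives
$$\|Z\|_{\tau,1}\le C\gamma^{-1}\varepsilon_\mu.\tag{25}$$
So $Z$ is a normal form on $\mathcal B$. Define the closed set
$$G=\{\omega\in G_0:(\omega,Z)\text{ passes every test at level 3}\}.$$

For $\omega\in\Lambda_n$, the entries of $Z(\omega)-Z_n(\omega)$ are at most $C\delta\eta N_n^{-\tau}$. By induction, $G\subset\bigcap_n\Lambda_n$. Hence $Z=\lim Z_n$ on $G$. The support argument above applies to the limit, so Lemma 4 holds for $\omega\in G$ with $N=\infty$.

### Proof of Theorem 1, (i) and (ii)

Fix $\omega\in G$. Let $|A|_s=\sup_\xi\max(1,|\xi|)^s|A_\xi(\omega)|$ and $\bar s=\nu+2$. Elementary convolution estimates give
$$|AA'|_s\le C_s(|A|_s|A'|_{\bar s}+|A|_{\bar s}|A'|_s)\qquad(s\ge\bar s),$$
$$\|Ah\|_s\le C_s(|A|_{\bar s}\|h\|_s+|A|_{s+\bar s}\|h\|_0)\qquad(s\ge0),$$
and $\|Ah\|_s\le C_s|A|_{|s|+\bar s}\|h\|_s$ for all real $s$. The bounds on $Ah$ hold on $\mathbb T$ and on $\mathbb T^{\nu+1}$.

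By (14), (18) and (23), $|e^{\pm S_n}-I|_s\le C_s2^{-n}\gamma^{-5/2}\varepsilon_{s+\mu}$. Apply the product estimate first with $s=\bar s$ and then with general $s$. It shows that $e^{S_n}\cdots e^{S_0}$ and its inverse converge in every norm $|\cdot|_s$, and that the limit $\Phi$ satisfies
$$|\Phi^{\pm1}-I|_s\le C_s\gamma^{-5/2}\varepsilon_{s+\mu}.$$
Put $W=\Phi\operatorname{diag}(e^{g_+},e^{g_-})$. Then $W^{\pm1}$ are tame, and
$$W(\varphi)^{\pm1}=I+O(\delta)\quad\text{on }\mathcal H^0\text{ and on }\mathcal H^{-1/2},\text{ uniformly in }\varphi.\tag{26}$$
Since $P_n\to0$, the function $y=W(\omega t)u$ solves
$$i\dot y=(\mathbf D+Z(\omega t))y.\tag{27}$$

By Lemma 4(a), system (27) splits into single modes and linked pairs. For a link $\xi=(a,b,\ell)$ with $a=(+,j)$, put $z_b=e^{i\ell\cdot\varphi}y_b$. Leave all other coordinates unchanged. The pair $(z_a,z_b)$ then evolves with the constant matrix
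$$\begin{pmatrix}d_a&Z_\xi\\ Z_{\bar\xi}&d_b-\omega\cdot\ell\end{pmatrix}.$$
The map $\mathcal R(\varphi):y\mapsto z$ is an isometry of each $\mathcal H^s$ and is strongly continuous. Since $|\ell|\le4|k|$, both $\mathcal R$ and $\mathcal R^{-1}$ are also bounded on $H^s(\mathbb T^{\nu+1})$.

So $F=\mathcal R\,W\,\mathcal U\,\mathcal T$ satisfies (i), first for smooth solutions and then for all solutions by density. Statement (ii) follows from (13) and (25). ∎

## 6. The measure estimate

We use the standard sublevel estimate [11]. If a real $C^d$ function $g$ on an interval satisfies $|g^{(d)}|\ge c$, then $|\{|g|\le\epsilon\}|\le C_d(\epsilon/c)^{1/d}$.

**Lemma 6.** *The set of $\omega\in\mathcal B$ for which $(\omega,Z)$ fails a given test at level 3 has measure at most $C\eta\|\mathcal E\|^{-\tau/4}$.*

*Proof.* Assume that the set is nonempty. Since $3\eta\le c_0$, Lemma 3(a) gives $\ell_\xi\ne0$ and $J_\xi\le C|\ell_\xi|$ for all $\xi\in\mathcal E$. Since $d=\#\mathcal E\le4$, there is a unit vector $\mathbf e$ with $|\mathbf e\cdot\ell_\xi|\ge c|\ell_\xi|$ for all $\xi\in\mathcal E$.

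Restrict to a line $\omega=\omega_0+\eta y\,\mathbf e$ in $\mathcal B$, and put $\tilde M(y)=M_{\mathcal E}/\eta$. By (15), the diagonal elements $\tilde\Delta_\xi$ of $\tilde M$ satisfy
$$\tilde\Delta_\xi'=\mathbf e\cdot\ell_\xi+O(\sqrt\delta|\ell_\xi|),\qquad\tilde\Delta_\xi^{(p)}=O(\sqrt\delta|\ell_\xi|)\quad(2\le p\le4),\qquad\operatorname{Im}\tilde\Delta_\xi=O(\sqrt\delta).$$
The off-diagonal elements are $O(\sqrt\delta)$ in $C^4$.

By monotonicity, $\mathcal I=\{y:|\operatorname{Re}\tilde\Delta_\xi|\le3\text{ for all }\xi\in\mathcal E\}$ is an interval. It contains all failing points of the line, and $\|\tilde M\|\le C$ on it. In the Leibniz expansion of $\partial_y^d\det\tilde M$, every term other than $d!\prod\tilde\Delta_\xi'$ contains an off-diagonal element or a derivative of order at least two. Therefore, on $\mathcal I$,
$$\partial_y^d\det\tilde M=d!\prod_{\xi}\mathbf e\cdot\ell_\xi+O\Big(\sqrt\delta\prod_\xi|\ell_\xi|\Big).$$
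So $|\partial_y^d\operatorname{Re}\det\tilde M|\ge c$ on $\mathcal I$. At a failing point, $|\det\tilde M|\le C\|\mathcal E\|^{-\tau}$. The sublevel estimate and Fubini's theorem finish the proof. ∎

There are at most $CK^{4\nu+8}$ tests of type II with size at most $K$, and $\tau/4=4\nu+9$. So these tests exclude a total measure of at most $C\eta$.

For a test of type I,
$$\Delta_\xi=\omega\cdot\ell+\rho_\sigma(j-k)+\sigma(r_j-r_k)+O(\eta/[\xi]).$$
Suppose that $|k|\ge C_2\gamma^{-1/2}|\xi|^{\tau_0+1}$ with $C_2$ large. Then $j$ and $k$ have the same sign and $|j|\ge|k|/2$. Hence $|r_j-r_k|\le C|\xi|/k^2$. For $\omega\in G_0$, condition (5) gives
$$|\Delta_\xi|\ge\tfrac12\gamma|\xi|^{-\tau_0}\ge3\eta|\xi|^{-\tau},$$
so the test is passed.

For each value of $\mathbf n=(\ell,j-k)$, at most $C\gamma^{-1/2}|\mathbf n|^{\tau_0+1}$ tests of type I remain. By Lemma 6 they exclude a measure of at most
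$$C\eta\gamma^{-1/2}\sum_{\mathbf n\in\mathbb Z^{\nu+1}\setminus\{0\}}|\mathbf n|^{\tau_0+1-\tau/4}\le C\gamma.$$
With Lemma 1, this gives $|\Lambda\setminus G|\le C\gamma$. Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

The iteration did not keep track of any structure. We recover the structure from the final result, using (26).

### The Hamiltonian case

Multiply $L$ by the Jacobian $\partial(t,x)/\partial(t',x')$. The resulting operator is formally self-adjoint in the null coordinates. Its coefficients are $O(\delta)$-close in $C^2$ to those of $\partial_t^2-\partial_x^2+m$. It therefore has the form
$$\sum_{p,q=0}^1\partial_p\,\mathsf g^{pq}\,\partial_q+i\sum_{p=0}^1(A^p\partial_p+\partial_pA^p)+\tilde V,\qquad(\partial_0,\partial_1)=(\partial_t,\partial_x),$$
with real coefficients and $\mathsf g$ symmetric. Moreover, $\mathsf g^{00}-1$, $\mathsf g^{01}$ and $A^0$ are $O(\delta)$ in $C^1$.

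Multiply the equation by $\bar\psi$, take imaginary parts and integrate in $x$. This shows that
$$Q=\int_{\mathbb T}\Big(\operatorname{Im}\big(\bar\psi\,(\mathsf g^{00}\psi_t+\mathsf g^{01}\psi_x)\big)+A^0|\psi|^2\Big)dx$$
is conserved. We have
$$|\dot\psi_j+i\Omega_j\psi_j|^2-|\dot\psi_j-i\Omega_j\psi_j|^2=4\Omega_j\operatorname{Im}(\bar\psi_j\dot\psi_j),$$
and $C^1$ functions are multipliers on $H^{\pm1/2}$. By (10) and (26),
$$Q=-\frac\pi2\sum_{a=(\sigma,j)}\frac{|z_a|^2}{\sigma\Omega_j}+O(\delta)\|z\|_{-1/2}^2,$$
uniformly in time.

In a pair $\{(+,j),(-,k)\}$, the numbers $\Omega_j$ and $-\Omega_k$ have the same sign and comparable size. So for a solution supported in one block, $|Q|$ is comparable to $|z(t)|^2/\langle j\rangle$. It follows that $\|e^{-itB}\|\le C$ on every block, for all $t\in\mathbb R$.

On each block, average the Euclidean inner product along $e^{-itB}$. This gives a uniformly equivalent inner product for which the block is self-adjoint. So the blocks have real eigenvalues, and they are diagonalized by matrices that are uniformly bounded together with their inverses. Since $|j|$ and $|k|$ are comparable, the resulting change of variables and its inverse are bounded in all Sobolev norms.

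### The case of parity and reversibility

The solution $(\rho_\pm,\check h_\pm)$ of (7) with $\check h_\pm$ of mean zero is unique. Indeed, the difference of two solutions $\check h_\pm$ is bounded and has constant derivative along $X_\pm$, so that derivative is zero. The flow of $X_\pm$ on $\mathbb T^{\nu+1}$ is minimal by (4) and (5), so the difference is constant.

Under (P), uniqueness gives $\rho_-=-\rho_+$ and $\check h_-(\varphi,x)=-\check h_+(\varphi,-x)$. Under (R) it gives $\check h_-(\varphi,x)=\check h_+(-\varphi,x)$. So the change to null coordinates commutes with $x\mapsto-x$ and with $t\mapsto-t$.

By (10), the system for $u$ then has two symmetries. One is the involution
$$(\mathcal Pu)_{\pm,j}=u_{\mp,-j}\quad(j\ne0),\qquad(\mathcal Pu)_{\pm,0}=u_{\pm,0}.$$
The other is $u_a(t)\mapsto\overline{u_a(-t)}$, which comes from $\psi\mapsto-\overline{\psi(-t,-x)}$.

The family $\tilde{\mathcal P}=W\mathcal PW^{-1}$ maps solutions of (27) to solutions. Hence $\mathcal L_Z\tilde{\mathcal P}=0$. By Lemma 4(b) with $N=\infty$, $\tilde{\mathcal P}$ is supported on trivial entries and links.

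By (26), $\tilde{\mathcal P}=\mathcal P+O(\delta)$. So $((+,j),(-,-j),0)$ is a link for every $j\neq0$. By Lemma 4(a), these and their inverses are the only links. Hence $\mathcal R=I$, and $\tilde{\mathcal P}$ is constant, block diagonal, and commutes with $B$.

The block diagonal operator $\mathcal C=\frac12(I+\mathcal P\tilde{\mathcal P})=I+O(\delta)$ satisfies $\mathcal C\tilde{\mathcal P}=\mathcal P\mathcal C$. So $\mathcal CB\mathcal C^{-1}$ commutes with $\mathcal P$. It is therefore diagonal in the orthonormal basis
$$\mathbf e_{\pm,0},\qquad(\mathbf e_{+,j}\pm\mathbf e_{-,-j})/\sqrt2\quad(j\ne0),$$
where the $\mathbf e_a$ are the coordinate vectors.

Let $\mathbf f$ be one of these basis vectors, with eigenvalue $\lambda$. There is a solution $u(t)=e^{-i\lambda t}(\mathbf f+O(\delta))$. Since $\mathbf f$ has real coordinates, the second symmetry gives a solution $\tilde u(t)=e^{-i\bar\lambda t}(\mathbf f+O(\delta))$. The $\mathbf f$-coordinate of $\mathcal CW(\omega t)\tilde u(t)$ is a constant multiple of $e^{-i\lambda t}$. It also equals $e^{-i\bar\lambda t}(1+O(\delta))$ for all $t$. Hence $\lambda$ is real.

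### Conclusion

In both cases $B$ can be made diagonal and real. Its flow is then isometric on every $\mathcal H^s$, and the uniform bound follows from the boundedness of $F^{\pm1}$. Truncating $z(0)$ to finitely many modes approximates the solution in $\mathcal X^s$, uniformly in $t$, by quasi-periodic functions. So the solution is almost periodic. ∎

## 8. Two limits on further improvement

Let $L_0=\partial_t^2-\partial_x^2+m$, and let $\epsilon>0$ be small.

**Neither (P) nor (R) alone gives stability.** The operator $L_0+\epsilon\partial_x$ satisfies (R) and has the nonreal frequencies $\pm\sqrt{j^2+m+i\epsilon j}$ for $j\neq0$. The operator $L_0-\epsilon\partial_t$ satisfies (P) and has solutions growing like $e^{\epsilon t/2}$.

**The blocks in Theorem 1 cannot always be diagonalized.** Take $L=L_0+\epsilon e^{2ix}$, and let $A=-\partial_x^2+\epsilon e^{2ix}$. Solving recursively for the Fourier coefficients of index $n\ge3$, where the divisors are $n^2-1$, gives smooth functions $\phi_0=e^{ix}+\cdots$ and $\phi_1=e^{-ix}+\cdots$ with
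$$(A-1)\phi_0=0,\qquad(A-1)\phi_1=\epsilon\phi_0.$$
Then
$$\psi=e^{-i\Omega_1t}\Big(\phi_1+\frac{\epsilon t}{2i\Omega_1}\phi_0\Big)$$
solves $L\psi=0$ and grows linearly. Every solution of a diagonal system is either bounded or grows exponentially in one time direction. So this equation is not reducible to diagonal form for any $\omega$.

## References

1. M. Berti, R. Feola, M. Procesi, S. Terracina, *Reducibility of Klein–Gordon equations with maximal order perturbations*, arXiv:2402.11377.
2. A. Chatzikaleas, J. Smulevici, *Null coordinates for quasi-periodic (1+1)-dimensional wave operators on the circle with applications to reducibility*, arXiv:2502.04826.
3. Y. Sun, J. Li, B. Xie, *Reducibility for wave equations of finitely smooth potential with periodic boundary conditions*, arXiv:1802.08133.
4. R. Montalto, *A reducibility result for a class of linear wave equations on $\mathbb T^d$*, arXiv:1702.06880.
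5. J. Moser, J. Pöschel, *An extension of a result by Dinaburg and Sinai on quasi-periodic potentials*, Comment. Math. Helv. 59 (1984).
6. L. H. Eliasson, *Floquet solutions for the 1-dimensional quasi-periodic Schrödinger equation*, Comm. Math. Phys. 146 (1992).
7. L. Chierchia, J. You, *KAM tori for 1D nonlinear wave equations with periodic boundary conditions*, Comm. Math. Phys. 211 (2000).
8. L. Hörmander, *The boundary problems of physical geodesy*, Arch. Rational Mech. Anal. 62 (1976).
9. J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. 35 (1982).
10. R. Feola, F. Giuliani, R. Montalto, M. Procesi, *Reducibility of first order linear operators on tori via Moser's theorem*, J. Funct. Anal. 276 (2019).
11. A. Carbery, M. Christ, J. Wright, *Multidimensional van der Corput and sublevel set estimates*, J. Amer. Math. Soc. 12 (1999).
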